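\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\LG}{\mathbf{LGpd}^{\boldsymbol\cdot}}
\newcommand{\Red}{\mathbf{RedLGpd}}
\newcommand{\Eff}{\operatorname{Eff}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\OO}{\mathrm O}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\title{Proper reduced smooth stacks are determined by their effects}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent Trentinaglia introduced a category of reduced Lie groupoids and showed that, for effective groupoids, isomorphism in it amounts to Morita equivalence. We determine what isomorphism means for all proper Lie groupoids, effective or not. Two of them are isomorphic exactly when they have Morita equivalent models with the same groupoid of germs. We also show that a homomorphism between proper Lie groupoids becomes invertible exactly when it is bijective on orbits and on effective infinitesimal models. Finally, we construct an effective proper Lie groupoid with compact orbit space which is not isomorphic, even as a reduced groupoid, to the translation groupoid of any proper action. This disproves the conjecture that effective proper Lie groupoids have faithful representations.
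\end{abstract}

\tableofcontents

\section*{Introduction}

An effective orbifold groupoid can be recovered from the local diffeomorphisms which it induces on its base. Any Lie groupoid $\Gamma$ induces such diffeomorphisms through its local bisections, and their germs form its \emph{effect} $\Eff(\Gamma)$. To compare the effects of different groupoids, Trentinaglia \cite{T} inverted the class $\E$ of full, completely transversal homomorphisms, obtaining the category $\Red$. He proved that this localization has a calculus of right fractions. He showed that the homomorphisms which become invertible, the \emph{effective equivalences}, preserve orbit spaces and effective infinitesimal models. His comparison theorem then embeds the Morita category of effective Lie groupoids, and hence that of reduced orbifolds, into $\Red$.

For groupoids with ineffective isotropy these results do not decide which objects are isomorphic or which homomorphisms are invertible. An explicit characterization of effective equivalences is asked for in the introduction of \cite{T}. One cannot reduce these questions to the effective case by taking a quotient. For $\mathrm{SO}(3)\ltimes\R^3$, for instance, the ineffective isotropy is trivial at the origin and a circle elsewhere, so the quotient is not a Lie groupoid.

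We answer both questions for proper Lie groupoids, without assumptions on isotropy, regularity or compactness. Theorem~\ref{thm:iso} says that \emph{two proper Lie groupoids are isomorphic in $\Red$ if and only if they are Morita equivalent to groupoids over one manifold whose effects coincide}. It also says that every such isomorphism is a fraction with both legs in $\E$. Theorem~\ref{thm:equiv} says that \emph{the necessary conditions found in \cite{T} for a homomorphism to be an effective equivalence are sufficient when the groupoids are proper}. The groupoid at the apex of the fraction cannot in general be taken proper (Example~\ref{exm:apex}), and constructing it is the main task.

The category $\Red$ was designed for the presentation problem, which asks which proper groupoids have the effective geometry of a compact group action. For orbifolds of bounded dimension and isotropy order, Pardon \cite{P} proved that a presentation exists even up to Morita equivalence. The standard obstruction to extending his theorem, a circle gerbe over $S^3$ (see \cite[\S1]{P}), is purely ineffective and disappears in $\Red$. Trentinaglia \cite{T2} constructed representations with ineffective kernel for connected proper groupoids with orbits of codimension at most two, and left open whether they always exist. The introduction of \cite{T} raises the conjecture that effective proper groupoids have faithful representations. Theorem~\ref{thm:counter} refutes this conjecture, as well as the statements (S1) and (S2) of \cite{T2}.

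Section~\ref{sec:1} shows that proper groupoids with the same effect can be linearized simultaneously. It uses Malgrange's theorem on ideals, and a Moser argument modelled on that of Crainic and Struchiner \cite{CS}. The relation between smooth maps used there is related to the comparison of atlases of bisubmersions in \cite{AS}; see also \cite{GZ}. Section~\ref{sec:2} studies common extensions of two such groupoids over open parts of the orbit space. These are far from unique, but we show that locally one can interpolate between them after multiplying by vector groups. The main tool is the deformation to the normal cone of groupoids \cite{HS,DS}. Section~\ref{sec:3} patches the local extensions and deduces the two theorems. Section~\ref{sec:4} contains the counterexample, whose local model is a quaternionic action of the kind studied by Hopkinson \cite{H}. We do not classify non-proper groupoids or non-invertible morphisms.

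\subsection*{Conventions about terminology and notation}

As in \cite{T}, the manifolds of objects and of arrows of a Lie groupoid are Hausdorff, second countable and of constant dimension. For the basic theory we refer to \cite{MM}.

Let $\Gamma\rightrightarrows M$ be a Lie groupoid, with source $s$ and target $t$. We write $\Gamma_x$ for the isotropy group at $x$ and $N_x\Gamma$ for the normal space to the orbit. An arrow $g:x\to y$ has an \emph{infinitesimal effect} $N_x\Gamma\to N_y\Gamma$, which sends $[ds(\xi)]$ to $[dt(\xi)]$ for $\xi\in T_g\Gamma$. The image $K_x\Gamma$ of $\Gamma_x$ in $\GL(N_x\Gamma)$, acting on $N_x\Gamma$, is the \emph{effective infinitesimal model} at $x$. The arrows in the kernel are \emph{ineffective}, and $\Gamma$ is \emph{effective} if they are all units. A homomorphism $\phi$ induces linear maps $N_x\phi$ which intertwine infinitesimal effects.

A smooth map $f:Z\to M$ is \emph{transversal} if it is transverse to all orbits. The pullback $f^*\Gamma\rightrightarrows Z$ is then a Lie groupoid, which is proper if $\Gamma$ is. If $f$ also meets all orbits, $f^*\Gamma\to\Gamma$ is a weak equivalence. The class $\E$ consists of the homomorphisms which are full as functors and whose base map is transversal and meets all orbits.

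The category $\LG$ has as morphisms the homomorphisms which preserve ineffective arrows. Two of them, $\phi$ and $\psi$, are \emph{naturally congruent} if there are arrows $\phi x\to\psi x$, smooth in $x$, which are natural modulo ineffective arrows. One obtains $\Red$ by identifying naturally congruent homomorphisms and then inverting $\E$.

We call $\phi:\Gamma\to\Delta$ an \emph{infinitesimal equivalence} if it is bijective on the sets of orbits and each $N_x\phi$ is an isomorphism carrying $K_x\Gamma$ onto $K_{\phi x}\Delta$. We use the following results of \cite{T}.
\begin{itemize}
\item[(T1)] Homomorphisms with transversal base map lie in $\LG$. The class $\E$ contains the weak equivalences and is closed under composition. Every morphism of $\Red$ has the form $\psi\epsilon^{-1}$ with $\psi$ in $\LG$ and $\epsilon\in\E$ (\S\S1--3).
\item[(T2)] A full homomorphism covering the identity is a surjective submersion (Appendix~A).
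\item[(T3)] An effective equivalence, in particular a member of $\E$, is an infinitesimal equivalence and induces a homeomorphism of orbit spaces (\S4).
\end{itemize}

\section{Effects and linear charts}\label{sec:1}

This section contains the local theory. For smooth maps $y,y':Z\to M$, write $y\sim_\Gamma y'$ if $(y,y')$ lifts smoothly, locally on $Z$, through $(s,t):\Gamma\to M\times M$. This is an equivalence relation, stable under precomposition. The effect $\Eff(\Gamma)$ consists of the germs of local diffeomorphisms $h$ with $\id\sim_\Gamma h$.

If $f:Z\to M$ is transversal, then $s:Z\times_{f,t}\Gamma\to M$ is a submersion. Its local sections give the following fact.
\begin{itemize}
\item[($*$)] If $x$ lies in the orbit of $f(z)$, there is a smooth map $a$ into $Z$, defined near $x$, with $a(x)=z$ and $\id\sim_\Gamma fa$. If $f$ is an embedding and $x=f(z)$, we can arrange that $af=\id$ near $z$.
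\end{itemize}

A \emph{chart} for $\Gamma$ at $x$ consists of an orthogonal representation $E$ of a compact Lie group $G$, an open ball $B\subset E$ about $0$, a transversal embedding $j:B\to M$ with $j(0)=x$, and an isomorphism $j^*\Gamma\cong G\ltimes B$ covering the identity. By the linearization theorem of Weinstein and Zung, in the form of \cite{CS}, a proper Lie groupoid has charts at all points. Its orbit space is locally compact, second countable and metrizable, and it has partitions of unity which are smooth on $M$.

\begin{lem}\label{lem:inf}
Let $\phi:\Gamma\to\Delta$ be an infinitesimal equivalence covering the identity, with $\Delta$ proper. Then $\sim_\Gamma$ and $\sim_\Delta$ coincide. In particular $\Eff(\Gamma)=\Eff(\Delta)$.
\end{lem}

\begin{proof}
Clearly $\sim_\Gamma$ implies $\sim_\Delta$. Let $y\sim_\Delta y'$ and fix a point $z$ of their domain. Take a chart $j^*\Delta\cong H\ltimes B$ at $x=y(z)$, and let $K$ be the image of $H$ in $\OO(E)$. The two groupoids have the same orbits, with the same tangent spaces. By ($*$) applied to $\Gamma$, we may therefore assume near $z$ that $y=jv$ and $y'=jv'$, with $v(z)=v'(z)=0$. Then $v'=c\cdot v$ near $z$, for a smooth map $c$ into $K$.

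The homomorphism $j^*\Gamma\to K\ltimes B$ induced by $\phi$ commutes with the source maps. On the source fibres over $0$ it is the surjective homomorphism of Lie groups $\Gamma_x\to K$. Hence it is a submersion along $\Gamma_x$, and $(c,v)$ lifts to $j^*\Gamma$ near $z$.
\end{proof}

We shall need Malgrange's theorem \cite[Ch.~VI, \S1]{M}. Let $F_1,\dots,F_l$ be analytic functions on an open subset of $\R^n$. The theorem states that a smooth function lies in the $C^\infty$ ideal they generate, provided that at each point its Taylor series lies in the formal ideal they generate. The same holds for the module generated by analytic maps into a finite-dimensional vector space $E$. To see this, pair the maps with a new variable $\eta\in E^*$, apply the theorem, and differentiate at $\eta=0$.

\begin{lem}\label{lem:families}
Let $\Gamma$ and $\Delta$ be proper Lie groupoids over $M$ with $\Eff(\Gamma)=\Eff(\Delta)$. Then $\sim_\Gamma$ and $\sim_\Delta$ coincide.
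\end{lem}

\begin{proof}
By symmetry it suffices to prove that $s\sim_\Delta t$ near each arrow $g$ of $\Gamma$. Extend a local bisection through $g$ to coordinates $(u,x)\in D\times O$ on $\Gamma$, where $D$ is a ball about $0$, such that $s(u,x)=x$ and each $h_u=t(u,\cdot)$ is a local diffeomorphism. Take a chart $j^*\Delta\cong H\ltimes B$ at $t(g)$. By ($*$) there is a submersion $r$ into $B$, defined near $t(g)$, with $\id\sim_\Delta jr$. After shrinking $D\times O$, put $F(u,x)=r(h_u(x))$. This is a submersion into $E$.

For fixed $u$, the hypothesis gives $h_u\sim_\Delta\id\sim_\Delta h_0$. So locally $F(u,\cdot)=c\cdot F(0,\cdot)$ for some smooth $H$-valued $c$. Fix $x$ and $k$. The smooth map $u\mapsto j^k_xF(u,\cdot)$ then takes values in a single orbit of the Lie group of jets $J^k_x(O,H)$ acting on $J^k_x(O,E)$. Orbits are initial submanifolds, so this map lifts locally to a smooth map into the group. Differentiating, we find that $\partial F/\partial u_i$ agrees to order $k$ at any given $(u,x)$ with $\xi\cdot F$, for some smooth $\xi$ with values in the Lie algebra $\mathfrak h$.

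As $k$ is arbitrary, Krull's intersection theorem shows that $\partial F/\partial u_i$ lies formally, at every point, in the module generated by the maps $e\cdot F$, where $e$ runs through a basis of $\mathfrak h$. These generators are analytic in local coordinates adapted to the submersion $F$. Malgrange's theorem and a partition of unity give smooth maps $\xi_i:D\times O\to\mathfrak h$ with $\partial F/\partial u_i=\xi_i\cdot F$. Solve in $H$ the equation
\[
(\partial_\tau c_\tau)c_\tau^{-1}=\sum_iu_i\,\xi_i(\tau u,x),\qquad c_0=1.
\]
Then $c_1$ is smooth in $(u,x)$, and $F(u,x)=c_1(u,x)F(0,x)$. Thus, as maps of $(u,x)$,
\[
h_u(x)\sim_\Delta jF(u,x)\sim_\Delta jF(0,x)\sim_\Delta h_0(x)\sim_\Delta x.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:chart}
Let $\Gamma$ and $\Delta$ be proper Lie groupoids over $M$ with the same effect. At every point there are charts $j^*\Gamma\cong G\ltimes B$ and $j^*\Delta\cong H\ltimes B$, with the same $B\subset E$ and the same $j$, such that $G$ and $H$ have the same image $K$ in $\OO(E)$.
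\end{prop}

\begin{proof}
Start from a chart $\Delta|_T=H\ltimes T$, with $T\subset E$ regarded as a submanifold of $M$. By Lemma~\ref{lem:families} the two groupoids have the same orbits, with the same tangent spaces. So $\Gamma|_T$ is a proper Lie groupoid fixing $0$. By linearization, over a neighbourhood $T'$ of $0$ it is the translation groupoid of a smooth action $\alpha$ of a compact group $G$.

By Lemma~\ref{lem:families}, locally on $G\times T'$ we have $\alpha_g(v)=c(g,v)v$, with $c$ smooth and $H$-valued. Hence $\bar g=d_0\alpha_g$ lies in the image $K$ of $H$. Conversely, for $h\in H$ we have $hv=\alpha_{c'(v)}(v)$ near $0$, with $c'$ smooth and $G$-valued. Differentiating at $0$ shows that $g\mapsto\bar g$ is onto $K$.

Let $G$ act on $\Omega=\{(\tau,v)\in\R\times E:\tau v\in T'\}$ by $g(\tau,v)=(\tau,\alpha^\tau_g(v))$, where
\[
\alpha^\tau_g(v)=\tau^{-1}\alpha_g(\tau v)\quad(\tau\ne0),\qquad\alpha_g^0(v)=\bar gv.
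\]
Locally $\alpha^\tau_g(v)=c(g,\tau v)v$, so $\partial_\tau\alpha^\tau_g(v)$ is obtained by applying a smoothly varying element of $\mathfrak h$ to $\alpha^\tau_g(v)$. Using a partition of unity on $G\times\Omega$, we can write
\[
(g_*\partial_\tau)(\tau,w)=\partial_\tau+\eta(g,\tau,w)\cdot w
\]
with $\eta$ smooth and $\mathfrak h$-valued. Averaging over $G$ gives an invariant vector field $\partial_\tau+\xi(\tau,w)\cdot w$, with $\xi$ again $\mathfrak h$-valued.

The flow of this field preserves $|w|$. So on a ball $B\subset T'$ the flow from $\tau=0$ to $\tau=1$ is defined, and it gives an open embedding $j:B\to T'$. Invariance gives $j(\bar gv)=\alpha_g(j(v))$, whence $j^*\Gamma\cong G\ltimes B$. Integrating $\xi$ along the flow gives $j(v)=a(v)v$ with $a:B\to H$ smooth. Then $(h,v)\mapsto(a(hv)\,h\,a(v)^{-1},j(v))$ is an isomorphism $H\ltimes B\cong j^*\Delta$.
\end{proof}

We split $E=E^K\oplus V$ orthogonally and shrink $B$ to a product $S\times D$ of balls $S\subset E^K$ and $D\subset V$. We call the result a \emph{common chart}. Its \emph{core} is the image of $S\times\{0\}$ in the orbit space.

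\section{Common extensions and interpolation}\label{sec:2}

In this section $\Gamma$ and $\Delta$ are proper Lie groupoids over $M$ with the same effect, and $\pi:M\to X$ is the projection onto their common orbit space. Our aim is to compare an arbitrary common extension of the two with the one supplied by a common chart.

\begin{defn}
A \emph{bridge} over an open set $U\subset X$ is a Lie groupoid $W\rightrightarrows W_{(0)}$ with full homomorphisms $p:W\to\Gamma$ and $q:W\to\Delta$ which cover the same transversal map $f:W_{(0)}\to M$, such that $\pi f(W_{(0)})=U$. Its \emph{rank} is $\rk W=\dim W-\dim f^*\Gamma$.

Two bridges $W,W'$ over $U$ are \emph{equivalent} if there is a Morita bibundle $Q$ between them such that their homomorphisms to $\Gamma$ and to $\Delta$ extend to smooth functors on the linking groupoid $W\sqcup Q\sqcup Q^{-1}\sqcup W'$.
\end{defn}

A bridge need not be proper. Its orbit space is $U$, and it can be restricted over open subsets of $U$. Equivalences compose as bibundles do, and they preserve rank. We write $W[m]$ for the product of $W$ with the group $\R^m$, with $p$ and $q$ factoring through $W$. It has rank $\rk W+m$. A common chart carries the \emph{standard bridge}
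\[
R=P\ltimes(S\times D),\qquad P=G\times_KH.
\]

\begin{lem}\label{lem:glue}
\textup{(a)} Let $W$ be a bridge over $U$, and let $f':Z\to\pi^{-1}(U)$ be transversal. Then $Z$ has a countable open cover $\{Z_i\}$ such that the restriction of $W$ over $\pi f'(Z)$ is equivalent to a bridge with base map $f':\coprod Z_i\to M$.

\textup{(b)} Bridges of equal rank over $U_1$ and $U_2$ which are equivalent over $U_1\cap U_2$ are, up to equivalence, restrictions of one bridge over $U_1\cup U_2$. The same holds for countably many bridges of equal rank over disjoint open sets.
\end{lem}

\begin{proof}
(a) By ($*$), after passing to a cover there are smooth maps $a:Z\to W_{(0)}$ and $\gamma:Z\to\Gamma$ with $\gamma(z):f'(z)\to fa(z)$. By Lemma~\ref{lem:families}, after refining the cover there is a smooth $\delta:Z\to\Delta$ with the same sources and targets. The map $a$ is transversal, because $fa\sim_\Gamma f'$ is transversal and $p$ is bijective on normal spaces. Equip $a^*W$ with the homomorphisms which send $(z',w,z)$ to $\gamma(z')^{-1}p(w)\gamma(z)$ and to $\delta(z')^{-1}q(w)\delta(z)$. The bibundle of $a^*W\to W$ is the required equivalence.

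(b) By (a) we may assume that all bases have dimension $\dim M$. The manifolds of arrows then have equal dimensions too. Take the disjoint union of the bridges and, in the first case, adjoin $Q$ and $Q^{-1}$ as further components of the manifold of arrows.
\end{proof}

\begin{defn}
Let $W_0,W_1$ be bridges of equal rank over $U$. We write $W_0\approx W_1$ if, for any disjoint relatively closed sets $C_0,C_1\subset U$, there is a bridge of that rank over $U$ which is equivalent to $W_i$ over a neighbourhood of $C_i$ for $i=0,1$.
\end{defn}

Whenever $C_0$ and $C_1$ are given, $\lambda:U\to[0,1]$ will denote a function which is smooth on $\pi^{-1}(U)$ and equal to $i$ near $C_i$.

The relation $\approx$ is symmetric, holds between equivalent bridges, and is preserved by $W\mapsto W[m]$. It is also transitive. Indeed, suppose $W_0\approx W'\approx W_1$. Interpolate between $W_0$ near $C_0$ and $W'$ near $\{\lambda\ge1/3\}$, and between $W'$ near $\{\lambda\le2/3\}$ and $W_1$ near $C_1$. Restrict the results over $\{\lambda<2/3\}$ and $\{\lambda>1/3\}$ respectively, and glue them.

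\begin{lem}\label{lem:dnc}
Let $W\subset W'$ be bridges with the same base, where $W$ is a closed embedded subgroupoid of codimension $n$ whose homomorphisms are the restrictions of those of $W'$. Then $W[m]\approx W'[m-n]$ for all $m\ge n^2+n$.
\end{lem}

\begin{proof}
Since the bases agree, the normal groupoid of $W$ in $W'$ is a semidirect product $\nu\rtimes W$. Here $\nu$ is the quotient of the two Lie algebroids, a representation of $W$ of rank $n$. We regard such semidirect products as bridges through their projection onto $W$.

The deformation to the normal cone \cite{HS,DS} is a Hausdorff Lie groupoid
\[
\bigl((\nu\rtimes W)\times\{0\}\bigr)\sqcup\bigl(W'\times(\R\setminus\{0\})\bigr)\rightrightarrows W_{(0)}\times\R,
\]
and the obvious projections define a smooth homomorphism from it to $W'$. Restrict this groupoid to the graph of $\lambda\pi f$, which is an invariant submanifold of its base. The image of the restriction in $W'$ contains $W$, so the induced homomorphisms to $\Gamma$ and $\Delta$ are full. We obtain a bridge which is $\nu\rtimes W$ near $C_0$ and $W'$ near $C_1$. Hence
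\begin{equation}\label{eq:dnc}
\nu\rtimes W\approx W'.
\end{equation}

Next let $Y$ be any bridge, and let $\sigma:Y\to L$ be a homomorphism to a Lie group. Then $Y\times L$ is a bridge through its first factor. Apply \eqref{eq:dnc} to two of its subgroupoids, the graph of $\sigma$ and $Y\times\{1\}$. Writing $\mathfrak l_\sigma$ for the representation $\mathrm{Ad}\circ\sigma$, we get
\begin{equation}\label{eq:ad}
\mathfrak l_\sigma\rtimes Y\approx Y\times L\approx Y[\dim L].
\end{equation}

After pulling back to an open cover of $W_{(0)}$, we may assume that $\nu$ is given by a homomorphism $W\to\GL_n(\R)$. Use it in \eqref{eq:ad} twice, first with $Y=W$ and $L=\R^n\rtimes\GL_n(\R)$, then with $Y=\nu\rtimes W$ and $L=\GL_n(\R)$. Together with \eqref{eq:dnc} this gives
\[
W[n^2+n]\approx(\nu\oplus\operatorname{End}\nu)\rtimes W\approx(\nu\rtimes W)[n^2]\approx W'[n^2].\qedhere
\]
\end{proof}

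The next construction lets us dispense with cocycle conditions. A \emph{covering graph} $\G$ for $U$ is a countable directed graph with an open set $U_i\subset U$ for each vertex $i$ and an open set $U_e\subset U_i\cap U_{i'}$ for each edge $e:i\to i'$. We require that, for every point of $U$, the vertices and edges whose sets contain that point form a non-empty connected graph.

Edge paths may traverse edges in either direction. For a reduced edge path $\omega$, let $U_\omega$ be the intersection of the sets of its vertices and edges. Given a bridge $Y$ over $U$, put
\[
Y^\G=\coprod_\omega Y|_{U_\omega}\rightrightarrows\coprod_iY_{(0)}|_{U_i}.
\]
Composition is that of $Y$, combined with concatenation and reduction of paths. This is a Lie groupoid. Its projection to $Y$ is a local diffeomorphism, and it is full by the connectedness requirement. So $Y^\G$ is a bridge of the same rank as $Y$.

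\begin{lem}\label{lem:graph}
We have $Y^\G\approx Y$.
\end{lem}

\begin{proof}
Intersect all the sets of $\G$ with $\{\lambda<1\}$. Add a vertex with set $\{\lambda>0\}$, and join it to each old vertex $i$ by an edge with set $U_i\cap\{0<\lambda<1\}$. The result is a covering graph $\G'$. The bridge $Y^{\G'}$ equals $Y^\G$ near $C_0$ and $Y$ near $C_1$.
\end{proof}

\begin{prop}\label{prop:local}
Let $R$ be the standard bridge of a common chart, $C$ a compact subset of the core, and $W$ a bridge over a neighbourhood of $C$. Put $n=\rk W+\dim\Gamma+\dim\Delta$ and $m=n^2+n$. Then $C$ has arbitrarily small open neighbourhoods over which
\[
W[m]\approx R[m+\rk W-\rk R].
\]
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:glue}(a) to the chart near $C$, and use compactness. After shrinking $D$, we may assume that $W$ has base $\tilde S\times D$, where $\tilde S=\coprod S_i$ for finitely many open sets $S_i\subset S$ covering $C$. We work over $U=(\bigcup S_i\times D)/K$, which can be made arbitrarily small. Objects of $W$ are written $(i,u,v)$. We regard $p$ and $q$ as homomorphisms to $G$ and $H$, and we write $\bar p,\bar q$ for their projections to $K$.

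Let $A\rightrightarrows\tilde S$ be the restriction of $W$ to the invariant submanifold $\tilde S\times\{0\}$. An arrow $w$ of $W$ with source $(i,u,v)$ satisfies $\bar p(w)v=\bar q(w)v$. Differentiating this at $v=0$ along a local section of the source shows that $\bar p=\bar q$ on $A$. Thus $(p,q)$ is a homomorphism $A\to P$, and $A$ acts on $D$ through $K$.

\emph{Step 1: $W\approx A\ltimes D$.} Put $\mu(i,u,v)=(i,u,\lambda(u,v)v)$, and consider the manifold
\[
W^\lambda=\{(w,y)\in W\times(\tilde S\times D):s(w)=\mu(y)\}.
\]
For $y=(i,u,v)$, give $(w,y)$ the source $y$ and the target $(i',u,\bar p(w)v)$, where $i'$ is the index of $t(w)$. Since $\lambda$ is $K$-invariant, $\mu$ maps this target to $t(w)$. So the multiplication of $W$ makes $W^\lambda$ a Lie groupoid.

We have $\bar p(w)v=\bar q(w)v$ for all $(w,y)$. Where $\lambda\ne0$ this follows by dividing by $\lambda$, and where $\lambda=0$ it holds because $w\in A$. Therefore $p(w)$ and $q(w)$ define homomorphisms from $W^\lambda$ to $G\ltimes(S\times D)$ and $H\ltimes(S\times D)$, both covering the natural map. They are full because $p$ and $q$ are full. This bridge is $A\ltimes D$ where $\lambda=0$ and $W$ where $\lambda=1$.

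\emph{Step 2.} Let $R'=A\times(P\ltimes D)\rightrightarrows\tilde S\times D$, with the homomorphisms to $G$ and $H$ given by the factor $P$. The orbits of $A$ are the fibres of $\tilde S\to S$, so $R'$ is a bridge. The graph of $(p,q):A\to P$ embeds $A\ltimes D$ in $R'$ as in Lemma~\ref{lem:dnc}, with codimension $n_1=\dim P\le n$. Hence
\[
W[m]\approx R'[m-n_1].
\]

\emph{Step 3.} For each pair $i,i'$, cover $S_i\cap S_{i'}$ by countably many open sets $O_e$ on which there are smooth families of arrows $\sigma_e(u):(i,u)\to(i',u)$ in $A$. The sets $(S_i\times D)/K$ and $(O_e\times D)/K$ form a covering graph $\G$. Composing the $\sigma_e^{\pm1}$ along a reduced path $\omega$ gives arrows $\sigma_\omega(u)$ of $A$, which depend multiplicatively on $\omega$.

An object of $(R')^\G$ carries two indices, one from $\G$ and one from $\tilde S$. Let $R''$ be the restriction of $(R')^\G$ to the objects whose two indices agree. These objects form an open set meeting all orbits, so $R''$ is an equivalent bridge, with base $\tilde S\times D$. An arrow of $R''$ consists of an arrow of $R^\G$, lying over a path $\omega:i\to i'$ and a point $u$, together with an arrow $w:(i,u)\to(i',u)$ of $A$. The equation $w=\sigma_\omega(u)$ embeds $R^\G$ in $R''$ as in Lemma~\ref{lem:dnc}, with codimension
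\[
n_2=\dim A-\dim S=\rk W+\dim G\le n.
\]
Since $m-n_1\ge n_2^2$, Lemmas~\ref{lem:graph} and~\ref{lem:dnc} give
\[
R'[m-n_1]\approx R''[m-n_1]\approx R^\G[m-n_1+n_2]\approx R[m-n_1+n_2].
\]
Finally $\rk R=\dim P-\dim G$, so that $n_2-n_1=\rk W-\rk R$.
\end{proof}

\section{Isomorphisms between proper reduced Lie groupoids}\label{sec:3}

We now patch the standard bridges together. Each patching raises the rank, so the construction must be finished in finitely many steps even when $X$ is not compact. This is possible because the integer $m$ in Proposition~\ref{prop:local} does not depend on the chart.

\begin{prop}\label{prop:global}
Let $\Gamma$ and $\Delta$ be proper Lie groupoids over $M$ with the same effect. Then there are a Lie groupoid $W$ and homomorphisms $p:W\to\Gamma$ and $q:W\to\Delta$ in $\E$ with the same base map.
\end{prop}

\begin{proof}
We need a bridge over $X$. Call a closed subset of $X$ \emph{good} if some neighbourhood of it carries a bridge. The empty set counts as good, with the empty bridge of rank zero.

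\emph{Claim. Let $C$ be good, and let $C'$ be the union of a discrete family of compact sets $C_\alpha$, each lying in the core of a common chart. Then $C\cup C'$ is good.}

Let $W$ be a bridge over $U\supset C$. The family is countable. Choose disjoint open sets $U'_\alpha\supset C_\alpha$ inside the images of the charts, and let $U'$ be their union. Proposition~\ref{prop:local} gives open sets $O_\alpha$, with $C\cap C_\alpha\subset O_\alpha\subset U\cap U'_\alpha$, over which $W[m]\approx R_\alpha[m_\alpha]$. Here $m_\alpha=m+\rk W-\rk R_\alpha\ge0$, and we take $O_\alpha$ empty if $C\cap C_\alpha$ is empty. By Lemma~\ref{lem:glue}(b), the $R_\alpha[m_\alpha]$ assemble to a bridge $W'$ over $U'$, and $W[m]\approx W'$ over $O=\bigcup O_\alpha$.

The sets $C\setminus O$ and $C'\setminus O$ are closed and disjoint. Choose open neighbourhoods $U_0\subset U$ and $U_0'\subset U'$ of them with disjoint closures. There is a bridge over $O$ which is equivalent to $W[m]$ over $U_0\cap O$ and to $W'$ over $U_0'\cap O$. Glue it to $W[m]|_{U_0}$ and then to $W'|_{U_0'}$. The result is a bridge over $U_0\cup O\cup U_0'\supset C\cup C'$, which proves the claim.

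Let $d(x)$ be the dimension of the fixed space of $K_x\Gamma$ in $N_x\Gamma$. This is a function on $X$. In a common chart it equals $\dim S$ on the core. At a point $(u,v)$ with $v\ne0$ it is larger, because $E^K\oplus\R v$ is orthogonal to the orbit and fixed by the stabilizer. Hence $X_{\le k}=\{d\le k\}$ is closed, and $\{d=k\}$ is a topological $k$-manifold covered by relatively open cores.

We show by induction that $X_{\le k}$ is good, starting from $X_{\le-1}=\emptyset$. If $X_{\le k-1}$ is good, it has a good closed neighbourhood $C$. The set $T=X_{\le k}\setminus\operatorname{int}C$ is closed in $X$ and lies in $\{d=k\}$, so it has covering dimension at most $k$. By Ostrand's theorem \cite{O}, every open cover of a metric space of dimension at most $k$ has a refinement which is a union of $k+1$ discrete families. Apply this to a cover of $T$ by relatively open sets, each with compact closure in a core, and take closures. The resulting families are discrete in $X$, since $T$ is closed. Applying the claim $k+1$ times shows that $C\cup T$ is good, and this set contains $X_{\le k}$.

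For $k=\dim M$ we conclude that $X$ is good.
\end{proof}

\begin{lem}\label{lem:cong}
Two homomorphisms $\phi,\psi:W\to\Delta$ with the same transversal base map are naturally congruent.
\end{lem}

\begin{proof}
The maps $N_x\phi=N_x\psi$ are surjective and intertwine infinitesimal effects. So $\phi(w)$ and $\psi(w)$ have the same infinitesimal effect for every arrow $w$. Thus $\psi(w)^{-1}\phi(w)$ is ineffective, and the unit arrows form a natural congruence.
\end{proof}

\begin{thm}\label{thm:equiv}
Let $\phi:\Gamma\to\Delta$ be a morphism of $\LG$ between proper Lie groupoids. The following are equivalent.
\begin{enumerate}
\item[\textup{(a)}] $\phi$ is an effective equivalence.
\item[\textup{(b)}] $\phi$ is bijective on orbits and induces an isomorphism of effective infinitesimal models at every point.
\item[\textup{(c)}] There is $p\in\E$ such that $\phi p$ is naturally congruent to a member of $\E$.
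\end{enumerate}
\end{thm}

\begin{proof}
The implication (a)$\Rightarrow$(b) is (T3), and (c)$\Rightarrow$(a) is clear.

Assume (b). The base map $f$ of $\phi$ is transversal and meets all orbits. So $\phi$ factors as an infinitesimal equivalence $\Gamma\to f^*\Delta$ covering the identity, followed by the weak equivalence $\varpi:f^*\Delta\to\Delta$. By Lemma~\ref{lem:inf}, $\Gamma$ and $f^*\Delta$ have the same effect. Let $p:W\to\Gamma$ and $q:W\to f^*\Delta$ be given by Proposition~\ref{prop:global}. By Lemma~\ref{lem:cong}, $\phi p$ is naturally congruent to $\varpi q\in\E$.
\end{proof}

\begin{thm}\label{thm:iso}
For proper Lie groupoids $\Gamma$ and $\Delta$ the following are equivalent.
\begin{enumerate}
\item[\textup{(a)}] $\Gamma$ and $\Delta$ are isomorphic in $\Red$.
\item[\textup{(b)}] $\Gamma$ and $\Delta$ are Morita equivalent, respectively, to Lie groupoids $\Gamma_1$ and $\Delta_1$ over one manifold with $\Eff(\Gamma_1)=\Eff(\Delta_1)$.
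\item[\textup{(c)}] There are a Lie groupoid $W$ and homomorphisms $p:W\to\Gamma$ and $q:W\to\Delta$ in $\E$.
\end{enumerate}
Moreover, every isomorphism from $\Gamma$ to $\Delta$ in $\Red$ equals $qp^{-1}$ for some $p,q$ as in \textup{(c)}.
\end{thm}

\begin{proof}
The implication (c)$\Rightarrow$(a) is clear. Since properness is Morita invariant, (b)$\Rightarrow$(a) follows from Proposition~\ref{prop:global}.

By (T1), a given isomorphism can be written $\psi\epsilon^{-1}$, with $\epsilon:Y\to\Gamma$ in $\E$ and $\psi:Y\to\Delta$. Then $\psi$ is an effective equivalence, so both legs are infinitesimal equivalences. Let $\Gamma_1$ and $\Delta_1$ be the pullbacks of $\Gamma$ and $\Delta$ to the base of $Y$, and let $\epsilon_1:Y\to\Gamma_1$ and $\psi_1:Y\to\Delta_1$ be the induced homomorphisms. Lemma~\ref{lem:inf} does not require its domain to be proper, so it gives $\Eff(\Gamma_1)=\Eff(Y)=\Eff(\Delta_1)$. This proves (a)$\Rightarrow$(b).

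Now let $p_1:W\to\Gamma_1$ and $q_1:W\to\Delta_1$ be given by Proposition~\ref{prop:global}. By (T2), $\epsilon_1$ is a surjective submersion. Hence $W\times_{\Gamma_1}Y$ is a Lie groupoid over $W_{(0)}$, and its projection $\pr_W$ lies in $\E$. We have $p_1\pr_W=\epsilon_1\pr_Y$. The homomorphisms $q_1\pr_W$ and $\psi_1\pr_Y$ have the same transversal base map, so they are naturally congruent. Therefore $\psi_1\epsilon_1^{-1}=q_1p_1^{-1}$ in $\Red$. Composing $p_1$ and $q_1$ with the weak equivalences $\Gamma_1\to\Gamma$ and $\Delta_1\to\Delta$ proves (c) and the last assertion.
\end{proof}

If $\Gamma$ and $\Delta$ are effective, the kernels of $p$ and $q$ on isotropy both consist of the ineffective arrows of $W$. Dividing by this kernel turns (c) into a Morita equivalence, in agreement with \cite{T}. In general, however, one has to leave the class of proper groupoids to find $W$.

\begin{exm}\label{exm:apex}
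Let $\Gamma=\OO(2)\ltimes S^2$ and $\Delta=(\OO(2)\times\OO(2))\ltimes S^3$, where $S^2\subset\R^2\oplus\R$ and $S^3\subset\R^2\oplus\R^2$. Both orbit spaces are closed intervals. Restrict each groupoid to maximal geodesic slices at its two singular orbits, rescaled to open unit discs. In both cases the effect on each disc is that of $\OO(2)$, and the germs from one disc to the other are all those with $|h(v)|=1-|v|$. So $\Gamma\cong\Delta$ in $\Red$.

Suppose that (c) holds with $W$ proper. Let $\chi,\chi_1,\chi_2:W\to\{\pm1\}$ be the determinants of $p$ and of the two components of $q$. On the isotropy groups over one end of the interval, $\chi$ and $\chi_1$ both equal the determinant of the infinitesimal effect. Over the other end the same holds for $\chi$ and $\chi_2$.

In a chart of $W$, a homomorphism to $\{\pm1\}$ does not depend on the base point. So each equality $\chi=\chi_i$ on isotropy persists near its end. Over the open interval the charts are trivial actions, so the set where the equality holds is open and closed there. It follows that $\chi_1=\chi_2$ on the principal isotropy groups of $W$. But $q$ maps these groups onto $\OO(1)\times\OO(1)$, a contradiction.
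\end{exm}

\section{Comparison with translation groupoids}\label{sec:4}

In this section we show that the isomorphism classes of Theorem~\ref{thm:iso} are not all represented by proper group actions.

Let $G=\Sp(1)\times\Sp(1)$ act on the unit sphere $S^8\subset\HH\oplus\HH\oplus\R$ by
\[
(a,b)\cdot(x,y,\tau)=(ax,\,ayb^{-1},\,\tau).
\]
The stabilizer is trivial when $x$ and $y$ are both non-zero. It is $1\times\Sp(1)$ when $x\ne0=y$, and it is conjugate to the diagonal when $x=0\ne y$. The two poles are fixed. At $(1,0,0)$ and at $(0,1,0)$ the slice representation is isomorphic to the standard representation of $\Sp(1)$ on $\HH\oplus\R$, with $\R$ the $\tau$-direction.

We attach a handle joining these two orbits. Let $\Sigma$ be the unit sphere of $\HH\oplus\R$. Choose disjoint tubes about the two orbits, with radius rescaled to $3$, and remove the closed tubes of radius $1$. Over each of the two shells $1<r<2$, the translation groupoid is Morita equivalent to $\Sp(1)\ltimes(\Sigma\times(1,2))$. Glue in $\Sp(1)\ltimes(\Sigma\times(-2,2))$, identifying $(\zeta,r)$ in the first shell with $(\zeta,r)$, and $(\zeta,r)$ in the second shell with $(\zeta,-r)$. The gluing is done by adjoining bibundles, as in Lemma~\ref{lem:glue}(b), after pulling the cylinder back to $\Sigma\times(-2,2)\times\R^3$ to equalize dimensions.

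Call the resulting Lie groupoid $\Theta$. Its orbit space is obtained by attaching $(\Sigma/\Sp(1))\times[-\frac32,\frac32]$ along its ends to $S^8/G$ with the images of the open tubes of radius $\frac32$ removed. So it is compact, connected and Hausdorff. Since $\Theta$ is proper over each of the two open pieces and its orbit space is Hausdorff, it is proper. All its normal representations are faithful, so it is effective.

Let $z_0$ be the orbit of the north pole $(0,0,1)$. Near $z_0$, the orbits with isotropy $\Sp(1)$ form two rays, $\{y=0\}$ and $\{x=0\}$. These run down to the two removed tubes. There they are joined by the segment $\{\zeta_0\}\times(-2,2)$ of the handle, where $\zeta_0=(0,1)\in\Sigma$. We obtain an open arc $\ell$ of orbits with isotropy $\Sp(1)$, whose two ends are the two rays.

\begin{thm}\label{thm:counter}
Let $\Delta$ be a proper Lie groupoid isomorphic to $\Theta$ in $\Red$. Then $\Delta$ has an isotropy arrow with non-trivial infinitesimal effect which acts trivially in every finite-rank representation of $\Delta$. In particular, the effective proper groupoid $\Theta$ has no faithful representation, and it is not isomorphic in $\Red$ to the translation groupoid of any proper Lie group action.
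\end{thm}

\begin{proof}
By (T1) and (T3), we may identify the orbit spaces of $\Delta$ and $\Theta$ so that the effective infinitesimal models correspond. Let $\rho$ be a representation of $\Delta$.

Take a chart $H\ltimes B$ of $\Delta$ at a point $z\in\ell\cup\{z_0\}$. Let $K$ be the image of $H$ in $\OO(E)$, and let $I$ be the kernel. Since $K$ is semisimple, there is a unique ideal $\mathfrak k$ of $\mathfrak h$ with $\mathfrak h=\mathfrak i\oplus\mathfrak k$, and we identify it with the Lie algebra of $K$. Define an invariant quadratic form on $\mathfrak k$ by
\[
Q_z(\xi)=-\operatorname{tr}\bigl(d\rho(\xi)^2\bigr).
\]
It is non-negative, and it vanishes exactly on the kernel of $d\rho$ in $\mathfrak k$. For $z\in\ell$ we have $Q_z=c(z)\kappa$, where $\kappa$ is minus the Killing form of $\mathfrak{sp}(1)$. The number $c(z)$ does not depend on any choices.

We compare $Q_z$ with the form at a point $v\in B$ near $0$ which lies over $\ell$. The group $K$ acts freely on a dense subset of $E$, so the ineffective subgroup of $H_v$ is again $I$. Hence the distinguished ideal of $\mathfrak h_v=\mathfrak i\oplus\mathfrak k_v$ is $\mathfrak k_v$. Moreover, an $H$-equivariant vector bundle is equivariantly trivial near $0$, so the fibre of $\rho$ at $v$ is the restriction to $H_v$ of its fibre at $0$. The form at $v$ is therefore the restriction of $Q_z$ to $\mathfrak k_v$.

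Taking $z\in\ell$, we see that $c$ is locally constant on $\ell$, hence constant. At $z_0$ the model is $G$ acting on $\HH\oplus\HH$, and invariance gives $Q_{z_0}=c_1\kappa\oplus c_2\kappa$. Restricting to the second factor and to the diagonal gives $c=c_2$ on one ray and $c=c_1+c_2$ on the other. Both rays lie in $\ell$, so $c_1=0$.

Thus the first summand $\mathfrak{sp}(1)\subset\mathfrak k$ at $z_0$ acts trivially in every representation of $\Delta$, although it acts faithfully on the normal space. Exponentiating gives the required arrow.

Finally, a translation groupoid $L\ltimes Z$ has the adjoint representation on $Z\times\mathfrak l$, in which no non-abelian subalgebra of an isotropy algebra acts trivially. So $\Delta$ is not a translation groupoid.
\end{proof}

\end{document}
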